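\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\MA}{M_{\rm A}}
\newcommand{\MK}{M_{\rm K}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{GRAVITATION INDUCED BY VACUUM NONLINEAR ELECTRODYNAMICS:\\
ALL WEAK STATIONARY METRICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The effective metric of Born--Infeld electrodynamics has been proposed as the origin of gravitation. We determine all stationary metrics that arise in this way, in the second order in the field and after time averaging. Outside finitely many bodies, a metric arises if and only if its ADM mass is half of its Komar mass on every closed surface. In particular, every Newtonian potential is realized by exact solutions, whose slow geodesics converge to the Newtonian orbits. However, the post-Newtonian parameter $\gamma$ equals $1/2$, so the deflection of light is three quarters of Einstein's value. We also bound $\gamma$ without assuming that the field is weak at finite distances. Finally, we show that in the second order a body cannot create a $1/r$ potential by interference with a wave background.
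\end{abstract}

\section{Introduction}

A theory that derives gravitation from another field has to give Newton's law of motion and the observed deflection of light. It also has to explain how a body produces the potential around it.

In nonlinear electrodynamics, small waves propagate in an effective Riemannian space that depends on the field \cite{Boillat,Plebanski}. For the Born--Infeld model \cite{BI}, the effective metric differs from the flat one by the energy-momentum tensor \cite{Ch98,GH}.

Chernitskii proposed that this effect is real gravitation \cite{Ch99,Ch02,Ch10}. In his approach, light and particles follow geodesics of the effective metric, and gravitation is of the second order in the field of distant bodies. The $1/r$ potential is attributed to the averaged interference of the oscillating field of a body with a wave background \cite{Ch02,Ch06}. The approach was later extended to a scalar model \cite{Ch16,Ch19}.

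The argument for Newton's law in these works rests on estimates of the time component of the metric. To our knowledge, the Newtonian limit has not been established for solutions of the nonlinear equations, and the spatial curvature that accompanies it has not been found.

Here we give a necessary and sufficient condition for a weak stationary metric to be induced by exact solutions (Theorem~\ref{t1}). It implies that the Newtonian limit exists and that $\gamma=1/2$. We then bound $\gamma$ beyond perturbation theory (Theorem~\ref{t2}) and show that the $1/r$ term is fixed by the incoming radiation alone (Theorem~\ref{t3}). The geodesic law of motion is taken from the proposal itself.

The value $\gamma=1/2$ is known from massive gravity, where the metric perturbation is also transverse and traceless \cite{vDV,Zakharov}. A relation between the actions of massive gravity and of the Born--Infeld model is given in \cite{FRW}. The question of which mean stresses can be produced by waves has a counterpart in general relativity \cite{Burnett,GW,HL}. The idea of building a prescribed tensor from waves with separated frequencies goes back to Nash \cite{Nash}.

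\section{Model field equations}

We use the flat metric $\eta={\rm diag}(-1,1,1,1)$ and write $\Box=\p_t^2-\Delta$. Latin tensor indices are spatial. Fields are measured in units of the limiting field $1/\chi$, and the factor $4\pi\chi^2$ of \cite{Ch10} is absorbed in $T^{\mu\nu}$.

The Hamiltonian form of the model (see, e.g., \cite{Brenier}) is
\begin{equation}\label{BI}
\p_t\bD=\curl\bH,\qquad \p_t\bB=-\curl\bE,\qquad \dv\bD=\dv\bB=0,
\end{equation}
where $\bE=\p\Ham/\p\bD$, $\bH=\p\Ham/\p\bB$, and
\[
\Ham=\sqrt{1+\bD^2+\bB^2+\bP^2},\qquad \bP=\bD\times\bB .
\]
The energy-momentum tensor satisfies $\p_\nu T^{\mu\nu}=0$ and has the components
\begin{equation}\label{T}
T^{00}=\rho=\Ham-1,\quad T^{0i}=P_i,\quad
T^{ij}=\delta_{ij}+\frac{P_iP_j-D_iD_j-B_iB_j-\delta_{ij}}{\Ham}.
\end{equation}
It agrees with the Maxwell tensor up to terms of the fourth order in the field. Taking the trace, we find
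\begin{equation}\label{trace}
\theta\equiv T^{00}-T^{kk}=\frac{2(\rho^2-\bP^2)}{1+\rho},
\qquad 0\le\theta\le2\rho^2 .
\end{equation}
The lower bound holds because $\bD^2+\bB^2\ge2|\bP|$, so that $\Ham\ge1+|\bP|$.

The effective metric and the law of motion of \cite{Ch02,Ch10} are
\begin{equation}\label{metric}
\tilde g^{\mu\nu}=\eta^{\mu\nu}-T^{\mu\nu},\qquad
\tilde g^{\mu\nu}p_\mu p_\nu=-m^2 ,
\end{equation}
with $m=0$ for light. We denote by $\av{\cdot}$ the mean over a time interval $0\le t\le t_0$.

\section{Induced metrics}

Let $h_{\mu\nu}(x)$ be a smooth time-independent perturbation of $\eta_{\mu\nu}$. Two perturbations are called \emph{equivalent} if they differ by $\p_\mu\xi_\nu+\p_\nu\xi_\mu+c_{\mu\nu}$, with $\xi$ smooth and independent of time and $c$ constant. They then describe the same linearized geometry.

The linearized ADM and Komar masses inside a closed surface $S$ are
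\[
\MA=\frac1{16\pi}\oint_S(\p_jh_{ij}-\p_ih_{kk})\,dS_i,\qquad
\MK=-\frac1{8\pi}\oint_S\p_ih_{00}\,dS_i .
\]
The first measures the curvature of space, and the second measures the attraction of slow particles. Equivalent perturbations have the same masses, since $\xi$ changes the first integrand by a curl. For an isolated stationary system in general relativity, $\MA=\MK$ at infinity \cite{Beig}.

Put $\sigma_{ij}=h_{ij}-(h_{kk}-h_{00})\delta_{ij}$. The quantities $h_{00}$, $h_{0i}$, $\sigma_{ij}$ may serve as independent components of $h$, because $h_{ij}=\sigma_{ij}+\frac12(h_{00}-\sigma_{kk})\delta_{ij}$. We have
\begin{equation}\label{sigma}
\MA-\tfrac12\MK=\frac1{16\pi}\oint_S\p_j\sigma_{ij}\,dS_i,\qquad
R[h]=\p_i\p_j\sigma_{ij},
\end{equation}
where $R[h]$ is the linearized scalar curvature of space-time.

Let $\Omega$ be an open ball from whose interior $N\ge0$ disjoint closed balls, containing the bodies, are removed. Nothing is assumed about the field inside the removed balls.

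We call $h$ \emph{induced} in $\Omega$ if the following holds for every open set $\Omega'$ with compact closure in $\Omega$. There are smooth solutions of (\ref{BI}) on $[0,t_0(\ep)]\times\Omega'$ with $|\bD|+|\bB|\le C\ep$, such that, as $\ep\to0$, we have $t_0\to\infty$ and
\[
\ep^{-2}\av{\tilde g_{\mu\nu}-\eta_{\mu\nu}}\longrightarrow\tau_{\mu\nu}
\]
in the sense of distributions, with $\tau$ equivalent to $h$ in $\Omega'$. This is the averaged second-order metric of \cite{Ch02,Ch10}. The constant $c_{\mu\nu}$ allows for a uniform wave background.

\begin{theorem}\label{t1}
A smooth stationary perturbation $h$ is induced in $\Omega$ if and only if
\begin{equation}\label{main}
\MA=\tfrac12\MK\quad\text{on every closed surface in }\Omega .
\end{equation}
Equivalently, $R[h]=0$ in $\Omega$, and $\MA=\frac12\MK$ for each body.
\end{theorem}

\begin{proof}
The two conditions are equivalent by (\ref{sigma}) and the Gauss theorem.

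Suppose that $h$ is induced. By (\ref{metric}), $\tau_{\mu\nu}$ is the limit of $\ep^{-2}\av{T_{\mu\nu}}$. Conservation of momentum gives $\p_j\av{T^{ij}}=O(\ep^2/t_0)$, and (\ref{trace}) gives $\theta=O(\ep^4)$. Hence $\p_j\tau_{ij}=0$ and $\tau_{00}=\tau_{kk}$. For $\tau$ we therefore have $\p_j\sigma_{ij}=0$, which proves (\ref{main}).

The converse takes four steps. Equations (\ref{BI}) are invariant under translations and dilations, so we may assume that $\overline\Omega$ lies in the cube $\Pi=(-\pi,\pi)^3$. We may also assume that $\Omega'$ is obtained from $\Omega$ by slightly shrinking the outer ball and slightly enlarging the removed ones. Then $\Pi\setminus\overline{\Omega'}$ consists of open balls $\Omega_1,\dots,\Omega_N$, with centres $x_a$, and a connected outer part $\Omega_0$.

\medskip\noindent\emph{Step 1: extension to the cube.}
Multiply $h$ by a function in $C_c^\infty(\Omega)$ that equals 1 near $\overline{\Omega'}$, and keep the notation $h$. Now $R[h]$ is compactly supported in the union of the sets $\Omega_a$. By (\ref{main}), its integral over each $\Omega_a$ with $a\ge1$ is zero. We next cancel its first moments $d_a=\int_{\Omega_a}x\,R[h]\,d^3x$ with a static field.

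Let $\phi_a$ be the Coulomb potential of a smooth spherically symmetric unit charge inside the $a$-th removed ball, and let $Y$ be a harmonic polynomial. Take $\phi\in C_c^\infty(\Pi)$ equal to $Y+\sum_a\phi_a$ in the outer ball of $\Omega$. For $N=0$ take $\phi=0$.

The Maxwell tensor $\tau_{\rm s}$ of the field $\bE_{\rm s}=-\nabla\phi$ is traceless, and the divergence of its spatial part is $-\bE_{\rm s}\dv\bE_{\rm s}$. Thus $R[\tau_{\rm s}]=-\dv(\bE_{\rm s}\dv\bE_{\rm s})$ vanishes in $\Omega$ and has zero integral over each $\Omega_a$. The mean value property gives
\[
\int_{\Omega_a}x\,R[\tau_{\rm s}]\,d^3x
=\int_{\Omega_a}\bE_{\rm s}\dv\bE_{\rm s}\,d^3x
=-\nabla\Big(Y+\sum_{b\ne a}\phi_b\Big)(x_a),\qquad a\ge1 .
\]
The vectors $\nabla Y(x_a)$ can be prescribed freely. Indeed, let orthonormal vectors $e_1,e_2$ span a plane on which the $x_a$ have distinct projections. By interpolation, the functions ${\rm Re}\,f((e_1+ie_2)\cdot x)$, with $f$ a polynomial, have arbitrary gradients in this plane at the points $x_a$. Two nonparallel planes of this kind suffice. We choose $Y$ so that the moments above equal $d_a$.

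The function $R[h-\tau_{\rm s}]$ now has vanishing moments of orders 0 and 1 in $\Omega_1,\dots,\Omega_N$. The same holds in $\Omega_0$, because it holds in the whole cube by (\ref{sigma}).

On a connected open set, every $C_c^\infty$ function with zero integral is the divergence of a $C_c^\infty$ vector field \cite{BT}. So in each $\Omega_a$ we have $R[h-\tau_{\rm s}]=\p_iz_i$. The vanishing of the first moments means that $\int z_i\,d^3x=0$. Hence $z_i=\p_jz_{ij}$ with $z_{ij}\in C_c^\infty(\Omega_a)$.

Subtract the symmetric parts of these $z_{ij}$ from the components $\sigma_{ij}$ of $h-\tau_{\rm s}$. We obtain $h'\in C_c^\infty(\Pi)$ with
\[
R[h']=0\quad\text{in }\Pi,\qquad h'=h-\tau_{\rm s}\quad\text{in }\Omega' .
\]
We extend $h'$ and $\phi$ periodically.

\medskip\noindent\emph{Step 2: Fourier expansion.}
Consider the Fourier coefficient of $h'$ with wave vector $q\in\mathbb Z^3\setminus\{0\}$. Projecting its spatial indices onto the plane $q^\perp$ changes it by a term of the form $q_\mu\xi_\nu+q_\nu\xi_\mu$, where $q_0=0$. The equation $R[h']=0$ says that the projected coefficient is traceless. All coefficients decrease rapidly, so $h'$ is equivalent to a series
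\begin{equation}\label{series}
\sum_{n\ge1}\hat h_n\cos(q_n\cdot x+\alpha_n),\qquad \hat h_n\in\mathcal V(q_n).
\end{equation}
Here $\mathcal V(q)$ is the five-dimensional space of real symmetric tensors $K^{\mu\nu}$ with $K^{\mu i}q_i=0$ and $K^{00}=K^{kk}$. Each pair $\pm q$ occurs twice, with $\alpha=0$ and $\alpha=\pi/2$. We order the terms by increasing $|q|$. Then $|q_n|\le n$, and $\hat h_n$ decreases faster than any power of $n$.

\medskip\noindent\emph{Step 3: a Maxwell field with the required mean.}
Let $k\ne0$ be orthogonal to $q$, and let $e$ be a unit vector orthogonal to both. Put
\[
\omega=\sqrt{k^2+q^2/4},\quad c=\frac{|k|}{\omega},\quad s=\frac{|q|}{2\omega},\quad
\hat k=\frac{k}{|k|},\quad \hat q=\frac{q}{|q|},\quad \varphi=q\cdot x+\alpha .
\]
The vector potential
\begin{equation}\label{pair}
\mathbf A=\frac{2e}{\omega}\,\cos\frac\varphi2\,\sin(k\cdot x-\omega t)
\end{equation}
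is a sum of two free transverse waves with wave vectors $k\pm q/2$. The means over a period are
\begin{align*}
\av{E_iE_j}&=(1+\cos\varphi)\,e_ie_j,\qquad
\av{\bE\times\bB}=c\,(1+\cos\varphi)\,\hat k,\\
\av{B_iB_j}&=c^2(1+\cos\varphi)\,\hat q_i\hat q_j+s^2(1-\cos\varphi)\,\hat k_i\hat k_j .
\end{align*}
Hence the mean Maxwell tensor is a constant plus $K(k)\cos\varphi$, where
\[
K^{00}=c^2,\qquad K^{0i}=c\,\hat k_i,\qquad K^{ij}=\hat k_i\hat k_j-s^2e_ie_j .
\]
The tensor $K(k)$ belongs to $\mathcal V(q)$. It differs by $O(s^2)$ from $\ell^\mu\ell^\nu$, where $\ell=(1,\hat k)$.

Let the unit vectors $\kappa_0,\dots,\kappa_4$ point to the vertices of a regular pentagon in $q^\perp$, and let $\ell_a=(1,\kappa_a)$. A relation $\sum_ab_a\ell_a^\mu\ell_a^\nu=0$ means that $\sum_ab_ae^{2\pi ial/5}=0$ for $l=0,\pm1,\pm2$, and so all $b_a$ vanish. The five tensors $\ell_a^\mu\ell_a^\nu$ therefore form a basis of $\mathcal V(q)$. Any five elements of $\mathcal V(q)$ sufficiently close to them also form a basis, with bounded coefficients of expansion. By rotation invariance, the constants here do not depend on $q$.

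Among the vector products of $q$ with the coordinate unit vectors, two are independent. They are integer vectors in $q^\perp$ of length at most $|q|$. So every point of $q^\perp$ is within distance $|q|$ of an integer point of that plane. For each $n$ and $a=0,\dots,4$, put $j=5n+a$ and choose
\[
k_j\in\mathbb Z^3\cap q_n^\perp,\qquad |k_j-\Lambda j^2\kappa_a|\le n ,
\]
where $\Lambda$ is a large constant.

Then $|\omega_j-\Lambda j^2|\le3n/2$, so the frequencies differ from zero and from each other by at least 1. Also, $s_j$ and $|\hat k_j-\kappa_a|$ are $O(1/\Lambda)$, uniformly in $j$. For $\Lambda$ large enough we obtain the exact expansions
\[
\hat h_n=\sum_{j=5n}^{5n+4}b_jK(k_j),\qquad |b_j|\le C|\hat h_n| .
\]
For each $j$, take the wave (\ref{pair}) with $q=q_n$, $k=k_j$, and multiply it by $|b_j|^{1/2}$. Use $\alpha=\alpha_n$ if $b_j\ge0$, and $\alpha=\alpha_n+\pi$ otherwise.

Let $v=(\bE,\bB)$ be the sum of all these waves and the static field of Step~1. The series converges with all derivatives, since $\omega_j$ grows polynomially and $b_j$ decreases rapidly. The field $v$ has period $4\pi$ in each spatial coordinate. Every oscillating term in its Maxwell tensor has frequency at least 1 in modulus. This tensor therefore has the form
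\[
\tau^{\mu\nu}(x)+\p_tQ^{\mu\nu}(t,x),
\]
where $Q$ is bounded with all derivatives. The mean $\tau$ is the sum of $\tau_{\rm s}$, the series (\ref{series}) and a constant. Thus $\tau$ is equivalent to $h$ in $\Omega'$.

\medskip\noindent\emph{Step 4: exact solutions.}
For $u=(\bD,\bB)$, the evolution equations in (\ref{BI}) read $\p_tu=J^kG(u)\p_ku$. Here the $J^k$ are constant symmetric matrices, and $G=1+O(|u|^2)$ is the Hessian of $\Ham$. For small $u$, multiplication by $G$ makes the system symmetric hyperbolic. Smooth periodic data then give a smooth solution, which can be continued as long as its Sobolev norm $H^5$ stays small \cite{Kato,Majda}.

Take $u(0)=\ep v(0)$ on the torus of period $4\pi$. The quantities $\dv\bD$ and $\dv\bB$ do not depend on time, so they vanish in $\Omega$. Since $G-1$ vanishes to the second order, the standard energy estimate is
\[
|\dot{\mathcal E}|\le C\mathcal E^2,\qquad
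\mathcal E=\sum_{|\alpha|\le5}\int\p^\alpha u\cdot G(u)\,\p^\alpha u\,d^3x .
\]
Hence the solution exists, with $\|u\|_{H^5}\le C\ep$, for a time of order $\ep^{-2}$.

The difference $u-\ep v$ solves the Maxwell evolution equations with zero data and the source $J^k(G-1)\p_ku$, which is $O(\ep^3)$ in $H^4$. The Maxwell evolution is unitary in $H^4$, so $\|u-\ep v\|_{H^4}\le C\ep^3t$. Since $H^4\subset C^2$, for any fixed $L$ we get
\begin{equation}\label{exact}
T^{\mu\nu}=\ep^2(\tau^{\mu\nu}+\p_tQ^{\mu\nu})+O(\ep^3),\qquad 0\le t\le L/\ep,
\end{equation}
uniformly and with two spatial derivatives. Averaging with $t_0=1/\ep$ completes the proof.
\end{proof}

\section{Gravitational interaction}

\subsection{Newtonian limit}

The next statement concerns geodesics of the full oscillating metric (\ref{metric}), so averaging is no longer an assumption.

\begin{corollary}\label{c1}
Let $U$ be any smooth function on $\mathbb R^3$, and let $\Omega'$ be a ball. There is a family of smooth source-free solutions of (\ref{BI}), of amplitude $O(\ep)$, with the following property. Let $X:[0,L]\to\Omega'$ solve Newton's equation $X''=\nabla U(X)$. Then the geodesic of $\tilde g$ with initial position $X(0)$ and velocity $\ep X'(0)$ satisfies
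\[
x(t)=X(\ep t)+O(\ep),\qquad 0\le t\le L/\ep .
\]
\end{corollary}

\begin{proof}
For $h_{00}=2U$, $h_{0i}=0$, $h_{ij}=U\delta_{ij}$ we have $\sigma_{ij}=0$. The construction above with $N=0$ gives source-free solutions satisfying (\ref{exact}), with $\tau^{00}=2U+{\rm const}$ in $\Omega'$.

Solving (\ref{metric}) for $-p_0$ gives the Hamiltonian of the geodesics,
\begin{equation}\label{ham}
-p_0=\sqrt{m^2+p^2}-\frac{T^{\mu\nu}\bar p_\mu\bar p_\nu}{2\sqrt{m^2+p^2}}+O(|T|^2),
\qquad \bar p_\mu=\big(-\sqrt{m^2+p^2},\,p\big).
\end{equation}
Take $m=1$. Since $dp/dt=O(\ep^2)$, the momentum remains $O(\ep)$. We make the usual substitution of the averaging method \cite{BM},
\[
t'=\ep t,\qquad y=\frac p\ep-\frac\ep2\,\nabla Q^{00}(t,x).
\]
By (\ref{exact}), Hamilton's equations become
\[
\frac{dx}{dt'}=y+O(\ep),\qquad \frac{dy}{dt'}=\frac12\nabla\tau^{00}(x)+O(\ep),
\]
with $y(0)=X'(0)+O(\ep)$. Gronwall's inequality gives the claim.
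\end{proof}

In particular, one may take $U=M/r$ outside a small sphere and obtain the Kepler orbits. Repulsive and non-harmonic potentials are realized equally well.

\subsection{Deflection of light}

Put $m=0$ in (\ref{ham}). Over a bounded flight time, the deviation of a ray is linear in $T$ and $\nabla T$ along the straight line, up to $O(\ep^4)$. Averaging over the emission time in $[0,1/\ep]$ removes $\p_tQ$ from (\ref{exact}), up to $O(\ep^3)$. To this accuracy, the mean ray is a ray of the metric $\eta+\ep^2\tau$.

Now consider the standard field of a spherical body \cite{Will},
\begin{equation}\label{ppn}
h_{00}=\frac{2M}r,\qquad h_{0i}=0,\qquad h_{ij}=\frac{2\gamma M}r\,\delta_{ij},\qquad M\ne0 .
\end{equation}
It has $R[h]=0$ for $r>0$. On a sphere around the origin, $\MK=M$ and $\MA=\gamma M$. Theorem~\ref{t1} therefore gives the following.

\begin{corollary}\label{c2}
The field (\ref{ppn}) is induced in a spherical shell around the origin if and only if $\gamma=1/2$.
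\end{corollary}

The deflection at impact parameter $b$ is $2(1+\gamma)M/b=3M/b$. At the solar limb this is $1.31''$, in place of $1.75''$. The measured value is $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}.

The obstruction is global: in a ball that does not contain the origin, (\ref{ppn}) is induced for every $\gamma$. Condition (\ref{main}) is linear and invariant under rotations. For a field without symmetry, Corollary~\ref{c2} thus applies to its mean over orientations.

\subsection{Fields of arbitrary strength}

Consider a smooth bounded solution of (\ref{BI}), of any amplitude, outside some sphere and for $t\ge0$. Suppose that $\av{T^{\mu\nu}}$ converges at each point as $t_0\to\infty$. Denote by a bar the mean of this limit over rotations. Suppose that $\bar T^{\mu\nu}$ is smooth and tends to ${\rm diag}(\rho_\infty,p_\infty,p_\infty,p_\infty)$ at infinity. We measure the wave background by
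\[
\delta=\limsup_{|x|\to\infty}\ \sup_{t\ge0}\rho(t,x),
\]
and assume that $\delta<1$. By (\ref{trace}),
\begin{equation}\label{back}
\rho_\infty\le\delta,\qquad p_\infty\le\delta/3,\qquad
0\le\theta_\infty\equiv\rho_\infty-3p_\infty\le2\delta^2 .
\end{equation}
After a constant rescaling of time and length, the mean metric is $\eta^{\mu\nu}-h^{\mu\nu}$ with
\[
h^{00}=\frac{\bar\rho-\rho_\infty}{1+\rho_\infty},\qquad
h^{ij}=\frac{\bar T^{ij}-p_\infty\delta_{ij}}{1-p_\infty}.
\]

\begin{theorem}\label{t2}
This perturbation is equivalent to one with $h_{00}=2U$, $h_{0i}=0$, $h_{ij}=2V\delta_{ij}$, where $U$ and $V$ are radial and vanish at infinity. Wherever $U>0$, the ratio $\gamma=V/U$ satisfies
\begin{equation}\label{bound}
\gamma\le\frac{1+\delta+\delta^2/U}{2\,(1-\delta/3)} .
\end{equation}
In particular, $\gamma\le1/2$ if $\delta=0$.
\end{theorem}

\begin{proof}
The radial field $h_{0i}$ is a gradient and can be removed. Write $h_{ij}=b\,\delta_{ij}+(a-b)x_ix_j/r^2$, with radial functions $a$ and $b$. Conservation of momentum gives $ra'=2(b-a)$. For $\xi_i=-ax_i/4$ it follows that
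\[
h_{ij}-\p_i\xi_j-\p_j\xi_i=(b+a/2)\,\delta_{ij}=\tfrac12h_{kk}\,\delta_{ij}.
\]
Thus $V=h_{kk}/4$, that is,
\[
V=\frac{2(1+\rho_\infty)\,U+\theta_\infty-\bar\theta}{4\,(1-p_\infty)} .
\]
Now use $\bar\theta\ge0$ and (\ref{back}).
\end{proof}

Near the Sun, $U$ is of order $10^{-6}$. To reach even $\gamma=0.99$ at $U=10^{-6}$, inequality (\ref{bound}) requires $\delta>9\times10^{-4}$. The background far from the body would have to reach about three per cent of the limiting field.

\subsection{The conformal factor}

Light rays determine the effective metric only up to a factor. This freedom does not alter the relation between the masses at large distances.

Put $\Psi=\bD+i\bB$. The general Lorentz-covariant symmetric tensor quadratic in the field is a multiple of the Maxwell tensor plus $\psi\eta_{\mu\nu}$. Here $\psi$ is a linear combination of the real and imaginary parts of $\Psi\cdot\Psi$.

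To extract a $1/r$ term, fix $\beta\in C_c^\infty(1,2)$ with $\int\beta=1$. Average the Komar mass of $h_{00}=f$ over spheres of radius $s$, with the weight $\beta(s/r)\,ds/r$. Integration by parts gives
\begin{equation}\label{mass}
\mathcal M_r[f]=\frac1{r^2}\int f(x)\,w\Big(\frac{|x|}r\Big)\,d^3x,\qquad
w(\lambda)=\frac{(\lambda^2\beta(\lambda))'}{8\pi\lambda^2}.
\end{equation}
For $f={\rm const}+2M/|x|$ this equals $M$. The term $\psi\eta_{\mu\nu}$ adds $-\mathcal M_r[\av\psi]$ to the averaged Komar mass and $\mathcal M_r[\av\psi]$ to the averaged ADM mass.

Suppose that in the leading order the exterior field is the sum of a static part $O(r^{-2})$ and an oscillating part $\p_tW$. Here $W$ is a Maxwell field, bounded with its first derivatives. From $\p_tW=-i\curl W$ and $\dv W=0$ we obtain
\[
4\,\p_tW\cdot\p_tW=2\,\p_i\p_j(W_iW_j)+\Box(W\cdot W).
\]
Two integrations by parts in (\ref{mass}) give $\mathcal M_r[\av\psi]=O(1/r)$ in the limit $t_0\to\infty$. So the asymptotic relation $\MA=\frac12\MK$ holds for every effective metric of this covariant form, whichever nonlinear electrodynamics it comes from.

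\section{Field of a body and wave background}

The solutions of Corollary~\ref{c1} consist of waves prepared in advance. We now ask whether a body can produce a $1/r$ term by itself.

Choose the unit of length so that the body lies in $|x|<1/2$. The field there may be strong or singular. Outside, equations (\ref{BI}) read $\p_t\Psi=-i\curl\Phi$ and $\dv\Psi=0$, where $\Phi=\bE+i\bH=\Psi+O(|\Psi|^3)$.

Fix a smooth function $\zeta(x)$ that vanishes near the ball $|x|\le1/2$ and equals 1 for $|x|\ge1$. Put
\[
\varrho=\nabla\zeta\cdot\Psi,\qquad \mathbf j=-i\,\nabla\zeta\times\Phi .
\]
Then $\dv(\zeta\Psi)=\varrho$ and $\p_t(\zeta\Psi)=-i\curl(\zeta\Phi)-\mathbf j$. Hence $(\varrho,\mathbf j)$ is a conserved source in the unit ball. Its retarded Maxwell field is
\begin{equation}\label{ret}
\Psi_1(t,x)=\int\frac{\Sigma(t-|x-y|,y)}{4\pi|x-y|}\,d^3y,\qquad
\Sigma=-\nabla\varrho-\p_t\mathbf j+i\curl\mathbf j .
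\end{equation}
Following Dirac \cite{Dirac}, we call $\Psi_0=\zeta\Psi-\Psi_1$ the incoming field. It is regular also at the position of the body, and satisfies
\begin{equation}\label{in}
\dv\Psi_0=0,\qquad (\p_t+i\curl)\Psi_0=-i\curl[\zeta(\Phi-\Psi)] .
\end{equation}
It is thus a free field up to terms of the third order.

\begin{theorem}\label{t3}
Let $t_0\ge r\ge2$ and $\ep\le1$. Consider a smooth solution of (\ref{BI}) in the region $1/2\le|x|\le3r$, $-5r\le t\le t_0+5r$. Suppose that $\Psi$ and its derivatives up to the second order are bounded there by $\ep$. Then
\begin{equation}\label{nosource}
\Big|\,\mathcal M_r[\av\rho]-\mathcal M_r[\av{\tfrac12|\Psi_0|^2}]\,\Big|
\le C\Big(\frac{\ep^2}r+\ep^4r^2\Big),
\end{equation}
where $C$ depends only on $\zeta$ and $\beta$.
\end{theorem}

\begin{proof}
We use $\Psi_0$ and $\Psi_1$ only for $|x|\le2r+1$ and $-2r\le t\le t_0+2r$, where the given solution determines them. We have $\Sigma=O(\ep)$, $\Psi_0=O(\ep)$ and $|\Psi_1|\le C\ep/(1+|x|)$. The right side of the second equation in (\ref{in}) is $O(\ep^3)$ with its first derivatives. Applying $\p_t-i\curl$ gives $\Box\Psi_0=O(\ep^3)$.

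For $|x|\ge1$,
\[
\rho-\tfrac12|\Psi_0|^2={\rm Re}\,(\Psi_0^*\cdot\Psi_1)+\tfrac12|\Psi_1|^2+O(\ep^4).
\]
The last two terms contribute $O(\ep^2/r+\ep^4r)$ to (\ref{mass}).

In the interference term, insert (\ref{ret}) and replace $w(|x|/r)$ by $w(|x-y|/r)$. The two weights differ by $O(1/r)$ on a set of volume $O(r^3)$, on which $|x-y|\ge r/2$. The error is therefore $O(\ep^2/r)$. In polar coordinates about $y$, what remains is the real part of
\begin{equation}\label{cross}
\frac1{r^2}\int_r^{2r}w(s/r)\,I(s)\,ds,\qquad
I(s)=\Big\langle\int\mu^*(t,s,y)\cdot\Sigma(t-s,y)\,d^3y\Big\rangle .
\end{equation}
Here $\mu/s$ is the mean of $\Psi_0(t,\cdot)$ over the sphere of radius $s$ about $y$.

The equation for spherical means gives $(\p_t^2-\p_s^2)\mu=O(\ep^3s)$. At $s=0$ we have $\mu=0$ and $\p_s\mu=\Psi_0(t,y)$. D'Alembert's formula, with $s$ as the evolution variable, yields
\[
\mu=Z+O(\ep^3s^3),\qquad Z=\frac12\int_{t-s}^{t+s}\Psi_0(t',y)\,dt' .
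\]
Although $Z$ is only $O(\ep s)$, its definition and (\ref{in}) give
\[
\dv Z=0,\qquad \p_tZ=O(\ep),\qquad \curl Z=O(\ep+\ep^3s).
\]
Since $\Sigma$ consists of derivatives, we can integrate by parts in $y$ and $t$:
\[
\Big\langle\int Z^*\cdot\Sigma\,d^3y\Big\rangle
=\Big\langle\int(\p_tZ^*+i\curl Z^*)\cdot\mathbf j\,d^3y\Big\rangle+O(\ep^2s/t_0).
\]
The sources are taken at time $t-s$, and the last term comes from the ends of the time interval. Thus $I(s)=O(\ep^2+\ep^4r^3)$. Substitution in (\ref{cross}) proves (\ref{nosource}).
\end{proof}

Divide (\ref{nosource}) by $\ep^2$, let $\ep\to0$, and then let $r\to\infty$. The right side tends to zero. So the second-order gravitational mass is that of the incoming field alone. It is zero if the incoming field has a uniform mean energy density.

The estimate of the interference term also holds with the advanced kernel in (\ref{ret}); only $t-s$ changes to $t+s$ in the sources. It therefore covers sums of retarded and advanced fields, such as the standing waves attached to a body in \cite{Ch02}. No independence of phases between the body and the background was used. The interference term can indeed be of order $1/r$ at individual points, as noted in \cite{Ch02,Ch06}, but its smoothed mean over a shell is $O(1/r^2)$.

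\section{Conclusion}

The weak stationary metrics induced by Born--Infeld electrodynamics are exactly those with $\MA=\frac12\MK$ on every closed surface. The model can thus reproduce Newtonian motion in any potential. But it gives three quarters of the observed deflection of light, and the potential must be supplied by the incoming waves. The second-order effect considered in \cite{Ch10} therefore cannot be identified with real gravitation.

These results do not exclude a law of motion different from (\ref{metric}), or a higher-order mechanism in a strong background. For the mean metric, inequality (\ref{bound}) shows how strong that background would have to be.

\end{document}
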